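\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\Qtr}{\mathbf Q^{\mathrm{tr}}}
\newcommand{\gm}{\mathbf G_m}
\newcommand{\cL}{\mathscr L}
\newcommand{\cM}{\mathscr M}
\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathscr P}
\newcommand{\hPic}{\widehat{\operatorname{Pic}}}
\newcommand{\hdeg}{\widehat{\deg}\,}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{lemm}[defi]{Lemma}
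\theoremstyle{remark}
\newtheorem{rema}[defi]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Points of relative height zero]
{The group of points of relative height zero\\ on a semi-abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semi-abelian variety, relative height, Ribet point, Arakelov
geometry, transcendence.}
\subjclass[2020]{11G50, 14G40, 14K15, 11J95}

\begin{abstract}
We determine, up to a subgroup of finite rank, the algebraic points of
relative height zero on an arbitrary semi-abelian variety. They form a group
of infinite rank exactly when an explicit construction over totally real fields
applies. Otherwise the rank is bounded in terms of the dimension $g$ of the
abelian quotient alone, and by $4g^2$ if this quotient is simple. We also give
a geometric condition which is sufficient for a point of relative height zero
to exist in a given fibre, and which is necessary under the period conjecture
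for $1$-motives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to describe the group of all algebraic points
of relative height zero on a semi-abelian variety. On an extension of an
abelian variety $A$ by $\gm$, the canonical height is the sum of a
N\'eron--Tate height and of a relative height. Chambert-Loir~\cite{CL} expressed
the latter as an Arakelov degree. He deduced that a point $x$ of $A$ lifts to
a point of relative height zero if and only if a certain hermitian line bundle
attached to $x$ is trivial \cite[Proposition~6.1 and \S7]{CL}. This criterion
does not say which points satisfy it, nor how many do. Two sources of such
points, both due to Bertrand~\cite{B94,B95}, are recovered in~\cite{CL}: the
Ribet points of~\cite{JR}, and the relations of orthogonality for the
N\'eron--Tate pairing over $\Q$ or over an imaginary quadratic field.

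In Section~\ref{sec:pairing} we rewrite the criterion as the vanishing of a
pairing, and show that this vanishing can be tested one complex conjugation at
a time. This gives a construction of points of relative height zero which
extends that of Ribet points (Proposition~\ref{prop:suff}).

Sections~\ref{sec:comp} and~\ref{sec:real} go in the opposite direction. We
prove that two groups of real algebraic points which are orthogonal for the
pairing cannot both be large (Theorem~\ref{theo:ineq}). This is a statement of
the same kind as the six exponentials theorem. Its models are Waldschmidt's
theorems on analytic subgroups~\cite{W83} and their application to real
points~\cite{W94}. The proof uses Schneider's method, Laurent's interpolation
determinants~\cite{Lau} and Philippon's argument for zero estimates~\cite{Ph}.
The canonical metrics allow us to take the degree along the torus much larger
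than the degree along the abelian variety, and the resulting inequality has the
best possible constant.

In Section~\ref{sec:zero} we combine the two directions and obtain the following
description (Theorem~\ref{theo:main} and Corollary~\ref{coro:simple}), where
$\Qtr$ is the field of all totally real numbers.

\medskip
{\itshape
Let $G$ be an extension, over $\Qb$, of an abelian variety $A$ of dimension
$g\geq1$ by $\gm^t$, with parameters $y_1,\dots,y_t\in A^\vee(\Qb)$. The group of
points of relative height zero of $G(\Qb)$, tensored with $\Q$, is a subspace
$Z$ of $A(\Qb)\otimes\Q$. Let $R$ be the set of points $f(w)$, where $C$ is an
abelian variety over $\Qtr$, $w\in C(\Qtr)\otimes\Q$, and $f\colon C_{\Qb}\to A$ is
a homomorphism such that every complex conjugation sends each $f^\vee(y_i)$ to
its opposite, modulo torsion.

Then $R$ is a subspace of finite codimension of $Z$. Either $R$ has infinite
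dimension, or $R=0$ and $\dim Z\leq4g^3$.

Suppose that $A$ is simple, that $t=1$ and that $y_1$ has infinite order. Then
$\dim Z$ is infinite if $(A^\vee,y_1)$ is isogenous to a pair defined over a
totally real field, and $\dim Z\leq4g^2$ otherwise.
}
\medskip

These bounds concern points over $\Qb$, so they involve neither a ground field
nor a Mordell--Weil rank. The bound $4g^2$ also holds whenever
$(y_1,\overline{y_1})$ generates $A^\vee\times\overline{A^\vee}$. We give examples of
this kind with $\dim Z\geq2g^2-g$, in which Ribet points account only for a
subspace of dimension $g^2$. For totally real parameters and large toric rank,
we determine $Z$ exactly (Corollary~\ref{coro:exact}).

One would like to remove the ambiguity of finite rank in all cases, by showing
that the construction of Section~\ref{sec:pairing} gives every point of relative
height zero. We do not prove this unconditionally. The last section deduces it
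from Grothendieck's period conjecture for $1$-motives, which is used nowhere
else.

\section{Notation and conventions}

A \emph{complex conjugation} is an element $c$ of $\Gal(\Qb/\Q)$ induced by an
embedding $\Qb\hookrightarrow\C$; its fixed field is denoted by $k_c$. Complex
conjugations form one conjugacy class, and they generate $\Gal(\Qb/\Qtr)$
topologically. The conjugate of a variety, point or morphism under
$\tau\in\Gal(\Qb/\Q)$ is denoted by a left superscript.

\medskip
Let $B$ be an abelian variety over a subfield $k$ of $\Qb$, and put
$B(k)_\Q=B(k)\otimes\Q$. Abelian subvarieties are taken over $\Qb$. The one
\emph{generated} by a subset $X$ of $B(\Qb)_\Q$ is the smallest $B'$ such that
$X\subset B'(\Qb)_\Q$. It is defined over $k$ if $X\subset B(k)_\Q$. We write
$X\cap B'$ for $X\cap B'(\Qb)_\Q$. We write $B'^\perp$ for the kernel of
$B^\vee\to B'^\vee$, an abelian variety of dimension $\dim B-\dim B'$.

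If $B\neq0$ and $X$ is a subspace of finite dimension of $B(\Qb)_\Q$, its
Dirichlet exponent (cf.~\cite{W83}) is
\[
 \mu(X)=\min_{B'\neq B}\frac{\dim X-\dim(X\cap B')}{\dim B-\dim B'}.
\]
If $X$ generates $B$, then $\mu(X)\geq1/\dim B$. The exponent does not decrease
when $X$ is replaced by its image in a non-zero quotient of $B$. We call $X$
\emph{balanced} if $\mu(X)=\dim X/\dim B$. This amounts to
$\dim(X\cap B')\leq(\dim X/\dim B)\dim B'$ for all $B'$.

\begin{lemm}\label{lemm:HN}
Among the non-zero abelian subvarieties $B'$ which maximize the ratio
$\dim(X\cap B')/\dim B'$, there is a largest one, $B_X$. It is defined over $k$
if $X\subset B(k)_\Q$. The space $X\cap B_X$ is balanced in $B_X$, with exponent at
least $\dim X/\dim B$.
\end{lemm}
\begin{proof}
Let $\rho$ be the maximum, and put $\psi(B')=\dim(X\cap B')-\rho\dim B'\leq0$.
Since $\psi(B'+B'')+\psi((B'\cap B'')^0)\geq\psi(B')+\psi(B'')$, the sum of two
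zeros of $\psi$ is a zero of $\psi$. Hence $B_X$ exists. It is Galois invariant by
uniqueness, and the last assertion follows from the definition of $\rho$.
\end{proof}

Line bundles on abelian varieties are rigidified at the origin. Those which
are symmetric or algebraically trivial, and their tensor products, carry
canonical adelic metrics (\cite{Zh}, \cite[\S7]{CL}). These metrics are
compatible with tensor products, rigidified isomorphisms, pull-back by
homomorphisms and Galois conjugation.

For a place $v$ of a number field $K$, put $d_v=[K_v:\Q_v]/[K:\Q]$. The
N\'eron--Tate height of $x\in B(K)$ is
$\hat h_\cL(x)=-\sum_vd_v\log\norm{\ell}_v$, for any non-zero $\ell\in\cL_x$. If $f$
is a non-zero global section of $\cL$ over $K$, we denote by $\norm f_v$ the
supremum of its norm on $B(\overline{K_v})$, and we put
$h(f)=\sum_vd_v\log\norm f_v$. Thus $h(ff')\leq h(f)+h(f')$.

\section{The Poincar\'e pairing and complex conjugations}\label{sec:pairing}

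Let $\hPic(\mathfrak o_K)$ be the group of classes of hermitian line bundles on the
ring of integers of $K$. Put
\[
 \Pi=\varinjlim_K\ \hPic(\mathfrak o_K)\otimes\Q .
\]
The transition maps are injective, as one sees by taking norms, and
$\Gal(\Qb/\Q)$ acts on $\Pi$.

Let $A$ be an abelian variety over $\Qb$. Let $\cP$ be the Poincar\'e bundle on
$A\times A^\vee$, and $\cP_y$ its restriction to $A\times\{y\}$. If $A$, $x$ and $y$
are defined over $K$, a power of the metrized line $\cP_{x,y}$ comes from a
hermitian line bundle on $\mathfrak o_K$ \cite[\S\S5 and 7]{CL}. It therefore has a
class $[x,y]\in\Pi$, whose normalized degree is the N\'eron--Tate pairing. The
isomorphisms of the square are isometries, so we obtain a bilinear map
\[
 [\ ,\ ]\colon A(\Qb)_\Q\times A^\vee(\Qb)_\Q\longrightarrow\Pi .
\]
It is symmetric under biduality and additive on products. For a homomorphism
$f$ and for $\tau\in\Gal(\Qb/\Q)$, it satisfies
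\[
 [f(x),y]=[x,f^\vee(y)],\qquad [{}^\tau x,{}^\tau y]=\tau[x,y].
\]

Let $\pi\colon G\to A$ be the extension by $\gm^t$ with parameters $y_1,\dots,y_t$.
A point $P$ above $x$ is a family of non-zero vectors $e_i(P)\in\cP_{x,y_i}$. Its
\emph{relative height} is
\[
 h_{\mathrm{rel}}(P)=\sum_{i=1}^t\sum_vd_v\,\bigl|\log\norm{e_i(P)}_v\bigr| .
\]
For $t=1$ this is the function $\hdeg H_0+\hdeg H_\infty$ of~\cite{CL}, up to
normalization. Each map $P\mapsto\log\norm{e_i(P)}_v$ is a homomorphism, so the
points of relative height zero form a subgroup $G_0$ of $G(\Qb)$. Let $Y$ be the
subspace of $A^\vee(\Qb)_\Q$ spanned by the $y_i$. The criterion of~\cite{CL}
takes the following form.

\begin{prop}[{cf.~\cite[Proposition 6.1]{CL}}]\label{prop:CL}
The projection $\pi$ induces an isomorphism of $G_0\otimes\Q$ onto
\[
 Z(A,Y)=\{x\in A(\Qb)_\Q:\ [x,y]=0\text{ for all }y\in Y\}.
\]
\end{prop}
\begin{proof}
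The class $[x,y_i]$ vanishes if and only if a power of $\cP_{x,y_i}$ has a basis of
norm $1$ at all places. Over $\Qb$ one can extract a root of such a basis. This
identifies the image. The group $G_0\cap\gm^t$ is torsion by Kronecker's
theorem.
\end{proof}

\begin{lemm}\label{lemm:parity}
Let $a\in\Pi$. If $ca=-a$ for every complex conjugation $c$, then $a=0$.
\end{lemm}
\begin{proof}
Choose $K$ Galois over $\Q$ with $a\in\hPic(\mathfrak o_K)\otimes\Q$, and let $I$ be
its set of archimedean places. Changing the metrics on the trivial bundle
defines an equivariant map $\R^I\to\hPic(\mathfrak o_K)\otimes\Q$. It is surjective
because the class group is finite. By averaging, it has an equivariant
$\Q$-linear section. The corresponding lift $(a_v)$ of $a$ is sent to its opposite
by every $c$. Each $v\in I$ is fixed by some $c$, whence $a_v=-a_v$.
\end{proof}

Given $c$, let $A_c=\Res_{\Qb/k_c}A$ be the Weil restriction. Over $\Qb$ it becomes
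$A\times{}^cA$, and its dual is $\Res_{\Qb/k_c}A^\vee$. A point $x$ of $A$ gives a
$k_c$-rational point $x_c=(x,{}^cx)$ of $A_c$, and likewise for $A^\vee$. We have
\begin{equation}\label{eq:double}
 [x_c,y_c]=[x,y]+c[x,y].
\end{equation}

\begin{defi}
A pair $(x,y)\in B(\Qb)_\Q\times B^\vee(\Qb)_\Q$ is a \emph{Ribet pair} if the
Poincar\'e bundle is numerically trivial on the abelian subvariety of
$B\times B^\vee$ generated by $(x,y)$.
\end{defi}

This holds if $x=\psi(y)$ with $\psi\colon B^\vee\to B$ and $\psi^\vee=-\psi$. That is
the case of the Ribet points of~\cite{JR}; see~\cite{B98} for this point of view.

\begin{prop}\label{prop:suff}
Let $x\in A(\Qb)_\Q$ and $y\in A^\vee(\Qb)_\Q$. If $(x_c,y_c)$ is a Ribet pair on $A_c$
for every complex conjugation $c$, then $[x,y]=0$.
\end{prop}
\begin{proof}
On the abelian subvariety generated by $(x_c,y_c)$, the Poincar\'e bundle is
symmetric and algebraically trivial. Its square is therefore trivial, together
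with its canonical metric. Hence $[x_c,y_c]=0$. We conclude
by~\eqref{eq:double} and Lemma~\ref{lemm:parity}.
\end{proof}

\section{Compactification, sections}\label{sec:comp}

In this section, $B$ is an abelian variety of dimension $n\geq1$ over $\Qb\subset\C$,
and $\cL$ is a symmetric very ample line bundle on $B$. The points
$y_1,\dots,y_s\in B^\vee(\Qb)$, $s\geq1$, are linearly independent over $\Z$ and span a
space $Y$. We denote by $\pi\colon G\to B$ the corresponding extension by $\gm^s$,
and put $d=n+s$. The constants implied by $\ll$ depend on these data, but not on
the integers $D,L\geq1$.

For $b\in\Z^s$, put $b\cdot y=\sum b_iy_i$. The tautological sections $e_i$ give a
trivialization $e^b$ of $\pi^*\cP_{b\cdot y}$ on $G$. We consider the sections of
$\pi^*\cL^{2D}$ on $G$ of the form
\begin{equation}\label{eq:F}
 F=\sum_{b\in\{0,\dots,L\}^s}\pi^*f_b\otimes e^{-b},\qquad
 f_b\in H^0(B_\C,\cL^{2D}\otimes\cP_{b\cdot y}).
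\end{equation}
The torus acts on the terms through distinct characters, so $F=0$ only if all
the $f_b$ vanish.

\begin{lemm}\label{lemm:sections}
There is a number field $K$ such that, for all $D$, $L$ and $b\in\{0,\dots,L\}^s$,
the bundle $\cL^{2D}\otimes\cP_{b\cdot y}$ has $\binom{D+n}{n}$ linearly independent
sections $f$ over $K$ with
\[
 h(f)\leq O(D+L^2/D).
\]
\end{lemm}
\begin{proof}
Let $\phi_\cL\colon B\to B^\vee$ be the polarization, and choose $u_i\in B(\Qb)$ with
$\phi_\cL(u_i)=y_i$. Choose algebraically independent sections
$\sigma_0,\dots,\sigma_n$ of $\cL$. Let $K$ be a field of definition of all these
objects.

If $m$ denotes the addition of $B$, the rigidified isomorphism
$m^*\cL\simeq p_1^*\cL\otimes p_2^*\cL\otimes(1\times\phi_\cL)^*\cP$ is an isometry. For
$u\in B(K)$, it gives an isometry
$T_u^*\cL\otimes\cL_u^{-1}\simeq\cL\otimes\cP_{\phi_\cL(u)}$, where $T_u$ is the
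translation. Dividing $T_u^*\sigma_0$ by a basis of $\cL_u$, we get a non-zero
section of $\cL\otimes\cP_{\phi_\cL(u)}$ of height $h(\sigma_0)+\hat h_\cL(u)$.

Write $b$ as a sum of $D$ integer vectors $b'$ with entries in $[0,1+L/D]$. Apply
this construction to each of the points $\sum b'_iu_i$, and multiply the results.
Since $\hat h_\cL$ is quadratic, we obtain a non-zero section of
$\cL^D\otimes\cP_{b\cdot y}$ of height at most $O(D(1+L^2/D^2))$. It remains to
multiply it by the monomials of degree $D$ in $\sigma_0,\dots,\sigma_n$.
\end{proof}

Let $\overline G$ be the fibre product over $B$ of the bundles
$\mathbf P(\cO\oplus\cP_{y_i}^\vee)$, as in \cite[\S4]{CL}. Let $S_{0,i}$ and
$S_{\infty,i}$ be its divisors at zero and at infinity, and put $S=\sum_iS_{0,i}$.
The group $G$ acts on $\overline G$ and preserves these divisors.

The divisors $S_{0,i}$ and $S_{\infty,i}$ are disjoint. They are numerically
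equivalent, since $\cO(S_{0,i}-S_{\infty,i})\simeq\pi^*\cP_{y_i}$. Hence $S$ is nef and
$S^{s+1}$ is numerically trivial. Moreover $\cO(LS)$ is relatively very ample,
with direct image $\bigoplus_{b\in\{0,\dots,L\}^s}\cP_{b\cdot y}$. Thus \eqref{eq:F}
extends to a section of $\pi^*\cL^{2D}(LS)$ on $\overline G$. Every line bundle
algebraically equivalent to $\cL^2$ is globally generated, and $\cL^{2D}$ is very
ample. It follows that
\[
 \cM=\pi^*\cL^{2D+2}(LS)
\]
is very ample. Its degree on $\overline G$ is $\ll D^nL^s$.

The next statement is Philippon's zero estimate~\cite{Ph} for the polarization
$\cM$ (see also~\cite{Na}). We give the proof, because we need uniformity in $D$
and $L$. For a subset $\Sigma$ of $G(\C)$, let $\Sigma(i)$ be the set of sums of $i$
elements of $\Sigma$, with $\Sigma(0)=\{0\}$.

\begin{prop}\label{prop:zero}
Let $\Sigma$ be a finite subset of $G(\C)$ containing $0$. If a non-zero section
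\eqref{eq:F} vanishes on $\Sigma(d)$, there is an abelian subvariety $B'\neq B$
such that
\[
 \#\bigl(\pi(\Sigma)\bmod B'\bigr)\ll D^{\dim B'^\perp}L^{\dim(Y\cap B'^\perp)}.
\]
\end{prop}
\begin{proof}
For $0\leq i\leq d$, let $W_i$ be the set of $p\in G$ such that $F$ vanishes on
$p+\Sigma(i)$. These closed sets decrease, contain $0$, and have dimension at most
$d-1$. Hence $\dim W_i=\dim W_{i+1}$ for some $i<d$. Let $W$ be an irreducible
component of $W_{i+1}$ of this dimension, and let $G'\neq G$ be the identity
component of its stabilizer. Put
\[
 \Omega=\{q\in G:\ q+W\subset W_i\}
 =\{q\in G:\ F(q+p)=0\text{ for all }p\in W+\Sigma(i)\}.
\]
This set contains $\Sigma$. For $q\in\Omega$, the variety $q+W$ is one of the finitely
many components of $W_i$. Therefore $\Omega$ is a finite union of cosets of $G'$.

The translate $T_p^*F$ is a section of $\pi^*T_{\pi(p)}^*\cL^{2D}(LS)$. Multiply it by
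the sections of $\cL^{2D+2}\otimes T_{\pi(p)}^*\cL^{-2D}$, which is globally
generated. We see that $\Omega$ is cut out on $G$ by sections of $\cM$. All cosets
of $G'$ have the same degree, since $G$ is connected. B\'ezout's inequality for a
linear section of $\overline G$ now gives
\begin{equation}\label{eq:bezout}
 \#(\Sigma\bmod G')\cdot\deg_\cM\overline{G'}\leq\deg_\cM\overline G\ll D^nL^s.
\end{equation}

Put $B'=\pi(G')$, $n'=\dim B'$ and $s'=\dim(G'\cap\gm^s)$. By the projection
formula, $(\pi^*\cL)^{n'}\cdot S^{s'}\cdot\overline{G'}$ is a positive integer. Since
$\pi^*\cL$ and $S$ are nef, we get $\deg_\cM\overline{G'}\geq D^{n'}L^{s'}$.

The characters $b\in\Z^s$ which are trivial on $G'\cap\gm^s$ form a group of rank
$s-s'$. For such $b$, the section $e^b$ descends from $G'$ to a trivialization of
$\cP_{b\cdot y}$ on $B'$. Hence $s-s'\leq\dim(Y\cap B'^\perp)$. In particular $B'=B$
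would force $G'=G$, so $B'\neq B$. The proposition follows from~\eqref{eq:bezout}.
\end{proof}

\section{Orthogonality at a real place}\label{sec:real}

We keep this notation and put $k=\Qb\cap\R$. We assume that $B$ and $\cL$ are
defined over $k$, and that $y_i\in2B^\vee(k)$. Norms without a subscript refer to
the given embedding $\Qb\subset\C$.

Write $B(\C)=V/\Lambda$, with $V=V_\R\otimes\C$ and $V_\R=\Lie B(\R)$. Then
$\Lambda_\R=\Lambda\cap V_\R$ is a lattice in $V_\R$. The quotient
$B(\R)^0=V_\R/\Lambda_\R$ has finite index in $B(\R)$. We choose coordinates in which
$V_\R=\R^n$ and $\Lambda_\R=\Z^n$.

We use the Appell--Humbert description of line bundles \cite[Ch.~2]{BL}. The
bundle $\cP_y$ is the quotient of $V\times\C$ by the action
$(z,t)\mapsto(z+\lambda,\chi_y(\lambda)t)$, where $\chi_y$ is a unitary character of
$\Lambda$. Its canonical norm is $|t|$. Suppose that $y$ is real. The real structure
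of $\cP_y$ preserves the norm and the rigidification, so it is given by
$(z,t)\mapsto(\bar z,\bar t)$. Hence $\chi_y(\bar\lambda)=\overline{\chi_y(\lambda)}$, and
$\chi_y=\pm1$ on $\Lambda_\R$. Our assumption on the $y_i$ thus gives $\chi_{y_i}=1$ on
$\Lambda_\R$. Consequently $z\mapsto(z,1,\dots,1)$ defines a homomorphism
\[
 B(\R)^0\longrightarrow G(\C)=(V\times\C^{*s})/\Lambda,\qquad x\longmapsto\tilde x,
\]
with $\pi(\tilde x)=x$.

\begin{lemm}\label{lemm:lift}
If $x\in B(k)\cap B(\R)^0$ and $[x,y_i]=0$ for all $i$, then $\tilde x$ is an algebraic
point of $G$.
\end{lemm}
\begin{proof}
The line $\cP_{x,y_i}$ has an algebraic vector of norm $1$. Hence a non-zero
$k$-rational vector $e$ of this line has an algebraic norm. The vector
$e_i(\tilde x)$ is real and has norm $1$, so it equals $\pm e/\norm e$.
\end{proof}

\begin{lemm}\label{lemm:det}
There is $\kappa>0$ with the following property. Let $M\geq2$ and
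$x_1,\dots,x_M\in B(\R)^0$. For $1\leq j\leq M$, let $f_j$ be a non-zero section of
$\cL^{2D}\otimes\cP_{b_j\cdot y}$, with $b_j\in\Z^s$, and put
$F_j=\pi^*f_j\otimes e^{-b_j}$. Then
$\Delta=\det(F_j(\tilde x_l))\in\bigotimes_l\cL^{2D}_{x_l}$ satisfies
\[
 \log\norm\Delta\leq\sum_j\log\norm{f_j}-\kappa\frac{M^{1+2/n}}{D}+O(M\log(MD)).
\]
\end{lemm}
\begin{proof}
Let $H$ be the hermitian form of $\cL$. It is real on $V_\R$, because $\cL$ is real.
Let $Q$ be the $\C$-bilinear extension of $H|_{V_\R}$. As $\cL$ is symmetric, the
semi-character of $\cL^2$ is trivial. Thus $f_j$ is given by an entire function
$\theta_j$, its norm at $z$ is $|\theta_j(z)|e^{-\pi DH(z,z)}$, and
\[
 \theta_j(z+\lambda)=e^{2\pi DQ(z,\lambda)+\pi DQ(\lambda,\lambda)}\,\theta_j(z)
 \qquad(\lambda\in\Lambda_\R).
\]
The function $\varphi_j(z)=\theta_j(z)e^{-\pi DQ(z,z)}$ is therefore $\Z^n$-periodic. If
$z_l\in\R^n$ lifts $x_l$, then $\norm\Delta=|\det(\varphi_j(z_l))|$.

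For $u,w\in\R^n$ and $z=u+iw$, we have $H(z,z)-\operatorname{Re}Q(z,z)=2Q(w,w)$. Hence
\[
 |\varphi_j(u+iw)|\leq\norm{f_j}\,e^{2\pi DQ(w,w)}.
\]
Write $\varphi_j(z)=\sum_{m\in\Z^n}a_{j,m}e^{2\pi im\cdot z}$. Integrating over
$\operatorname{Im}z=w$ gives $|a_{j,m}|\leq\norm{f_j}e^{2\pi DQ(w,w)+2\pi m\cdot w}$. Take
$w=-\varepsilon m/D$, with $\varepsilon>0$ small in terms of $Q$. We find $\kappa_1>0$,
depending only on $Q$, such that
\[
 |a_{j,m}|\leq\norm{f_j}\,e^{-2\kappa_1|m|^2/D}.
\]

By multilinearity,
\[
 \det(\varphi_j(z_l))=\sum_{m_1,\dots,m_M}\ \prod_ja_{j,m_j}\cdot
 \det\bigl(e^{2\pi im_j\cdot z_l}\bigr).
\]
The last determinant has modulus at most $M!$, and it vanishes unless the $m_j$
are distinct. Counting lattice points in balls shows that $M\geq2$ distinct
vectors of $\Z^n$ satisfy $\sum|m_j|^2\geq\kappa_2M^{1+2/n}$, where $\kappa_2>0$ depends
only on $n$. Hence
\[
 \norm\Delta\leq M!\,\prod_j\norm{f_j}\cdot e^{-\kappa_1\kappa_2M^{1+2/n}/D}
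 \Bigl(\sum_{m\in\Z^n}e^{-\kappa_1|m|^2/D}\Bigr)^M .
\]
The sum in parentheses is $O(D^{n/2})$.
\end{proof}

\begin{theo}\label{theo:ineq}
Let $B$ be a non-zero abelian variety over $k$. Let $X\subset B(k)_\Q$ and
$Y\subset B^\vee(k)_\Q$ be subspaces of finite dimension such that $[X,Y]=0$. Then
\[
 \mu(X)\,\mu(Y)\leq1.
\]
\end{theo}
\begin{proof}
Consider a counterexample for which $n=\dim B$ is minimal. If $X$ were not
balanced, we would have $B_X\neq B$. By Lemma~\ref{lemm:HN}, the variety $B_X$, the
space $X\cap B_X$ and the image of $Y$ in $B_X^\vee$ would then give a smaller
counterexample. So $X$ is balanced, and so is $Y$ by biduality.

Put $\alpha=\mu(X)$ and $\beta=\mu(Y)$, so that $r=\dim X=\alpha n$ and
$s=\dim Y=\beta n$. Exchanging $B$ and $B^\vee$ if necessary, assume $\alpha\geq\beta$.
Since $\alpha\beta>1$, we have $\alpha>\max(1,1/\beta)$. We can therefore choose $\gamma$,
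slightly larger than $1/\beta$, such that
\begin{equation}\label{eq:gamma}
 \gamma\beta>1,\qquad \max(0,\gamma-1)+\gamma\beta<\alpha .
\end{equation}
Let $N$ be a large integer, and put
\[
 L=\lceil N^\gamma\rceil,\qquad D=\lceil L/N\rceil,\qquad
 M=(L+1)^s\binom{D+n}{n}.
\]
The implied constants below do not depend on $N$.

Represent a basis of $Y$ by points $y_1,\dots,y_s\in2B^\vee(k)$. Represent a basis of
$X$ by points $\xi_1,\dots,\xi_r\in B(k)\cap B(\R)^0$. Choose $\cL$ over $k$, and let $G$
be the extension attached to the $y_i$. By Lemma~\ref{lemm:lift}, the points
$\tilde\xi_j$ are algebraic. Enlarge the field $K$ of Lemma~\ref{lemm:sections} so
that they belong to $G(K)$. That lemma provides $M$ linearly independent
sections $F_j=\pi^*f_j\otimes e^{-b_j}$ of the form~\eqref{eq:F}, defined over $K$.
Since $L\leq DN$, they satisfy $h(f_j)\leq O(DN^2)$.

\medskip
Let $\Sigma=\{\sum a_j\tilde\xi_j:0\leq a_j\leq N\}$. Suppose that a non-zero linear
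combination of the $F_j$ vanishes on $\Sigma(d)$. Let $B'$ be given by
Proposition~\ref{prop:zero}, and put $n''=\dim B/B'\geq1$. The image of $X$ in $B/B'$
has dimension at least $\alpha n''$. Since $Y$ is balanced,
$\dim(Y\cap B'^\perp)\leq\beta n''$. We obtain $N^{\alpha n''}\ll(DL^\beta)^{n''}$, which
contradicts~\eqref{eq:gamma} for large $N$.

There are therefore points $\tilde x_1,\dots,\tilde x_M\in\Sigma(d)$ such that
$\Delta=\det(F_j(\tilde x_l))$ is non-zero. It is a $K$-rational vector of the line
$\bigotimes_l\cL^{2D}_{x_l}$, so
\begin{equation}\label{eq:lower}
 \sum_vd_v\log\norm\Delta_v=-2D\sum_l\hat h_\cL(x_l)\geq-O(MDN^2).
\end{equation}

We now bound each term from above. Put
$a_v=\sum_{i,j}\bigl|\log\|e_i(\tilde\xi_j)\|_v\bigr|$. These numbers do not depend on
$N$, and almost all of them vanish. The maps $\log\norm{e_i}_v$ are homomorphisms,
so $\bigl|\log\|e^{b_j}(\tilde x_l)\|_v\bigr|\leq dNLa_v$. Expanding the determinant,
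we find
\[
 \log\norm\Delta_v\leq\sum_j\log\norm{f_j}_v+MdNLa_v+\varepsilon_v\log M!\,,
\]
where $\varepsilon_v$ is $1$ if $v$ is archimedean and $0$ otherwise. At the place
defined by $K\subset\C$, we use Lemma~\ref{lemm:det} instead. We have $NL\leq DN^2$
and $\log(MD)\ll\log N$. Summing over $v$ gives, for some $\kappa'>0$,
\[
 \sum_vd_v\log\norm\Delta_v\leq-\kappa'\frac{M^{1+2/n}}{D}+O(MDN^2).
\]
Comparison with~\eqref{eq:lower} yields $M^{1/n}\ll DN$. But $M^{1/n}\gg DL^\beta$. Hence
$N^{\gamma\beta}\ll N$, contrary to~\eqref{eq:gamma}.
\end{proof}

\begin{coro}\label{coro:real}
Let $B$ be an abelian variety of dimension $n\geq1$ over $k$. Let
$Y\subset B^\vee(k)_\Q$ be a subspace of finite dimension which generates $B^\vee$. Then
\[
 \dim\{x\in B(k)_\Q:[x,Y]=0\}\leq n/\mu(Y)\leq n^2 .
\]
\end{coro}
\begin{proof}
Let $X$ be a subspace of finite dimension of the space on the left. Apply the
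theorem to $B_X$, to $X\cap B_X$ and to the image of $Y$ in $B_X^\vee$. The two exponents
are at least $\dim X/n$ and $\mu(Y)$ respectively.
\end{proof}

\begin{rema}\label{rema:Q}
The degree is injective on $\hPic(\Z)$. So if $B$ is defined over $\Q$ and
$y\in B^\vee(\Q)$ generates $B^\vee$, the points of $B(\Q)$ orthogonal to $y$ for the
N\'eron--Tate pairing form a group of rank at most $n^2$.
\end{rema}

\section{The group of points of relative height zero}\label{sec:zero}

Let $A$ be an abelian variety of dimension $g\geq1$ over $\Qb$, and let $Y$ be a
subspace of finite dimension of $A^\vee(\Qb)_\Q$. Put $Z=Z(A,Y)$, as in
Proposition~\ref{prop:CL}.

\begin{defi}
Let $C$ be an abelian variety over $\Qtr$. A homomorphism $f\colon C_{\Qb}\to A$ is
\emph{admissible} if every complex conjugation acts by $-1$ on the subspace
$f^\vee(Y)$ of $C^\vee(\Qb)_\Q$. We denote by $R=R(A,Y)$ the union of the spaces
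$f(C(\Qtr)_\Q)$, for all $C$ and all admissible $f$.
\end{defi}

Let $c$ be a complex conjugation, and put $Y_c=\{y_c:y\in Y\}$. Let $J_c$ be the
abelian subvariety of $A_c^\vee$ generated by $Y_c$, and let $q_c\colon A_c\to J_c^\vee$
be dual to the inclusion. Both are defined over $k_c$. We consider the linear map
\[
 \delta_c\colon A(\Qb)_\Q\longrightarrow J_c^\vee(k_c)_\Q,\qquad\delta_c(x)=q_c(x_c).
\]
For $y\in Y$, formula~\eqref{eq:double} becomes
\begin{equation}\label{eq:delta}
 [\delta_c(x),y_c]=[x,y]+c[x,y],
\end{equation}
where the pairing on the left is that of $J_c^\vee$.

\begin{prop}\label{prop:R}
We have $R=\bigcap_c\ker\delta_c$. In particular, $R$ is a subspace of $Z$.
\end{prop}
\begin{proof}
Let $C$ be an abelian variety over $\Qtr$ and $f\colon C_{\Qb}\to A$ a homomorphism.
Put $f_c=(f,{}^cf)\colon C_{\Qb}\to A\times{}^cA$. Then
\[
 f_c(w)=f(w)_c\quad\text{for }w\in C(\Qtr)_\Q,\qquad
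 f_c^\vee(y_c)=f^\vee(y)+{}^c(f^\vee(y)).
\]
Thus $f$ is admissible if and only if $f_c^\vee$ vanishes on $J_c$ for all $c$. By
duality, this means that $q_c\circ f_c=0$ for all $c$. It follows that
$R\subset\bigcap_c\ker\delta_c$.

Conversely, let $x\in\bigcap_c\ker\delta_c$, and let $K$ be a number field over which
$A$ and $x$ are defined. Let $w\in(\Res_{K/\Q}A)(\Q)_\Q$ be the point given by $x$. It
generates an abelian subvariety $C$ defined over $\Q$, and the projection
$f\colon C_{\Qb}\to A$ sends $w$ to $x$. For every $c$, the homomorphism $q_c\circ f_c$
sends $w$ to $\delta_c(x)=0$, hence it vanishes. So $f$ is admissible and $x\in R$.

The inclusion $R\subset Z$ follows from~\eqref{eq:delta} and
Lemma~\ref{lemm:parity}.
\end{proof}

\begin{lemm}\label{lemm:infinite}
If there is a non-zero admissible homomorphism, then $\dim R=\infty$.
\end{lemm}
\begin{proof}
Let $f\colon C_{\Qb}\to A$ be such a homomorphism. Its kernel in $C(\Qtr)_\Q$ generates
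an abelian subvariety $C'\subset\ker f$, defined over $\Qtr$, and $C'\neq C$. By
Poincar\'e's reducibility theorem, $f(C(\Qtr)_\Q)\simeq(C/C')(\Qtr)_\Q$. The field
$\Qtr$ is large, or ample, in the sense of Pop~\cite{Pop}. By a theorem of Fehm and
Petersen~\cite{FP}, a non-zero abelian variety over an ample field of
characteristic zero has infinite rank.
\end{proof}

We say that $(A^\vee,Y)$ is \emph{totally real up to isogeny} if there are an abelian
variety $W$ over $\Qtr$ and an isogeny $A^\vee\to W_{\Qb}$ which sends $Y$ into
$W(\Qtr)_\Q$.

\begin{lemm}\label{lemm:descent}
Suppose that $Y$ generates $A^\vee$ and that $\dim J_c=g$ for all $c$. Then
$(A^\vee,Y)$ is totally real up to isogeny. Whenever $(A^\vee,Y)$ is totally real up to
isogeny, $\dim R=\infty$.
\end{lemm}
\begin{proof}
Consider the elements $\tau\in\Gal(\Qb/\Q)$ for which there is a quasi-isogeny
$\phi_\tau\colon A^\vee\to{}^\tau A^\vee$ with $\phi_\tau(y)={}^\tau y$ for all $y\in Y$. They
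form a subgroup, since one can take $\phi_{\sigma\tau}={}^\sigma\phi_\tau\circ\phi_\sigma$
and $\phi_{\tau^{-1}}={}^{\tau^{-1}}\phi_\tau^{-1}$. This subgroup contains $\Gal(\Qb/K)$,
where $K$ is a number field over which $A$ and the points of $Y$ are defined. It
also contains every $c$. Indeed, $J_c$ has dimension $g$ and surjects onto both
factors of $A^\vee\times{}^cA^\vee$, so it is the graph of a quasi-isogeny. The subgroup
therefore contains $\Gal(\Qb/\Qtr)$.

The Weil restriction of $A^\vee$ from $K\Qtr$ to $\Qtr$ becomes a finite product
$\prod_\tau{}^\tau A^\vee$ over $\Qb$. The rational points $({}^\tau y)_\tau$, for $y\in Y$,
generate an abelian subvariety $W$ defined over $\Qtr$. It is the image of
$(\phi_\tau)_\tau$, and a multiple of this map is the required isogeny.

For the second assertion, replace $W$ by its quadratic twist by
$\Qtr(\sqrt{-1})$. Every $c$ then acts by $-1$ on the image of $Y$. The dual isogeny
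is admissible, and Lemma~\ref{lemm:infinite} applies.
\end{proof}

\begin{theo}\label{theo:main}
\leavevmode
\begin{enumerate}
\item[(a)] There is a number field $F$, over which $A$ is defined, such that
$Z=R+(Z\cap A(F)_\Q)$. In particular, $Z/R$ has finite dimension.
\item[(b)] If $R\neq0$, then $R$ has infinite dimension. If $R=0$, then
$\dim Z\leq4g^3$, and $\dim Z\leq4g^2$ when $A$ is simple.
\item[(c)] If $Y_c$ generates $A_c^\vee$ for some $c$, then
$\dim Z\leq2g/\mu(Y_c)\leq4g^2$.
\end{enumerate}
\end{theo}
\begin{proof}
Fix $c$ and an embedding $\Qb\subset\C$ which induces it, so that $k_c=\Qb\cap\R$.
By~\eqref{eq:delta}, the space $\delta_c(Z)$ is orthogonal to $Y_c$, which generates
$J_c$. Corollary~\ref{coro:real}, applied to $J_c^\vee$ if it is non-zero, gives
\begin{equation}\label{eq:rank}
 \dim\delta_c(Z)\leq(\dim J_c)^2\leq4g^2 .
\end{equation}
If $J_c=A_c^\vee$, then $\delta_c$ is injective, and the same corollary gives (c).

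\medskip
We prove (a). Let $K$ be a finite Galois extension of $\Q$ over which $A$ and the
points of $Y$ are defined. Then $Z$ is stable under $\Gal(\Qb/K)$. The homomorphism
$q_c\colon A\times{}^cA\to J_c^\vee$ is defined over $K$, and it depends only on $c|_K$.
For $\gamma\in\Gal(\Qb/K)$ we thus have
\begin{equation}\label{eq:conj}
 \delta_{\gamma c\gamma^{-1}}(x)=\gamma\,\delta_c(\gamma^{-1}x).
\end{equation}
Complex conjugations fall into finitely many classes under conjugation by
$\Gal(\Qb/K)$. Let $c_1,\dots,c_m$ represent these classes. By~\eqref{eq:rank}, there
is a finite Galois extension $F$ of $\Q$, containing $K$, such that
$\delta_{c_i}(Z)\subset J_{c_i}^\vee(F)_\Q$ for all $i$.

For an abelian variety $B$ over $K$, let $p$ be the projector of $B(\Qb)_\Q$ onto
$B(F)_\Q$ obtained by averaging over the orbits of $\Gal(\Qb/F)$. It commutes with
$K$-homomorphisms. It also commutes with the maps $x\mapsto{}^\tau x$, for
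$\tau\in\Gal(\Qb/\Q)$, because $\Gal(\Qb/F)$ is normal. Hence $Z'=(1-p)Z$ is a subspace
of $Z$ which is stable under $\Gal(\Qb/K)$, and
\[
 \delta_{c_i}(Z')=(1-p)\,\delta_{c_i}(Z)=0 .
\]
By~\eqref{eq:conj}, we have $\delta_c(Z')=0$ for every $c$. So $Z'\subset R$, by
Proposition~\ref{prop:R}. Since $Z=Z'+pZ$, this proves the first assertion of (a).
The second follows from the Mordell--Weil theorem.

\medskip
The first assertion of (b) is Lemma~\ref{lemm:infinite}. Suppose that $R=0$. Then
$Y$ generates $A^\vee$. Otherwise $Y$ would restrict to zero on a non-zero abelian
subvariety $A'$, and every $\delta_c$ would vanish on $A'(\Qb)_\Q\neq0$. Hence
$\dim J_c\geq g$ for all $c$. By Lemma~\ref{lemm:descent}, we have $\dim J_c>g$ for
some $c$.

For this $c$, the identity component of $\ker q_c$ has dimension less than $g$. Its
projection $A'$ to $A$ is thus a proper abelian subvariety, and
$\ker\delta_c\subset A'(\Qb)_\Q$. By~\eqref{eq:rank},
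\[
 \dim Z\leq4g^2+\dim(Z\cap A').
\]
If $A$ is simple, then $A'=0$ and we are done. In general, let $Y'$ be the image of
$Y$ in $A'^\vee$. Then $Z\cap A'=Z(A',Y')$ and $R(A',Y')\subset R=0$. By induction on $g$,
we get $\dim Z\leq4(1^2+\dots+g^2)\leq4g^3$.
\end{proof}

\begin{coro}\label{coro:simple}
Suppose that $A$ is simple and $Y\neq0$. If $(A^\vee,Y)$ is totally real up to isogeny,
then $\dim Z=\infty$. Otherwise $\dim Z\leq4g^2$.
\end{coro}
\begin{proof}
The space $Y$ generates $A^\vee$, and each $J_c$ has dimension $g$ or $2g$. Apply
Lemma~\ref{lemm:descent} and part (c) of the theorem.
\end{proof}

\begin{coro}\label{coro:exact}
Suppose that $A$ is defined over $\Qtr$, that $Y\subset A^\vee(\Qtr)_\Q$ and that
$\mu(Y)>g$. Then
\[
 Z=\{x\in A(\Qb)_\Q:\ {}^cx=-x\text{ for every complex conjugation }c\}.
\]
\end{coro}
\begin{proof}
The right-hand side is contained in $Z$ by Lemma~\ref{lemm:parity}. Conversely, the
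subspace $(1+c)Z$ of $A(k_c)_\Q$ is orthogonal to $Y$. By Corollary~\ref{coro:real}, its
dimension is at most $g/\mu(Y)<1$.
\end{proof}

For $A$ geometrically simple, the last hypothesis reads $\dim Y>g^2$. For an
elliptic curve, two independent totally real parameters are thus enough.

We end this section by showing that the bounds in (c) are close to the truth.

\begin{prop}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] For every $g$, there is a pair $(A,Y)$ as in Theorem~\ref{theo:main}(c),
with $\dim Y=1$, such that $\dim Z\geq2g^2-g$.
\item[(ii)] For every $\varepsilon>0$, there is a pair $(A,Y)$ as in
Theorem~\ref{theo:main}(c) such that $\dim Z\geq(1-\varepsilon)\,2g/\mu(Y_c)$. Likewise,
the constant $1$ in Theorem~\ref{theo:ineq} cannot be lowered.
\end{enumerate}
\end{prop}
\begin{proof}
Let $E$ be the elliptic curve $y^2=x^3-x$, identified with its dual. The pairing on
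$E$ is symmetric. Let $\iota$ be an automorphism of order $4$; then ${}^c\iota=-\iota$ and
$\iota^\vee\iota=1$. The endomorphism ring of $E$ over $\Qtr$ is $\Z$. Hence the abelian
subvarieties of $E^{2g}$ defined over $\Qtr$ correspond to the subspaces of $\Q^{2g}$.

Put $A=E^g$, and define $\rho\colon E^g\times E^g\to A$ by $\rho(a,b)=a+\iota b$. For
$a,b\in E(\Qtr)_\Q$, we have $[\iota a,\iota b]=[a,b]$, and $[a,\iota b]=0$ by
Lemma~\ref{lemm:parity}. Hence $\rho$ preserves the pairing on $E^{2g}(\Qtr)_\Q$.
Moreover $(\rho,{}^c\rho)$ is an isogeny, and it sends a totally real point $a$ to
$\rho(a)_c$. So $\rho$ is injective on $E^{2g}(\Qtr)_\Q$, and $\mu(\rho(Y_0)_c)=\mu(Y_0)$ for
every subspace $Y_0$ of finite dimension of this space. It therefore suffices to
construct suitable orthogonal subspaces $X_0$ and $Y_0$ of $E^{2g}(\Qtr)_\Q$, and to take
$Y=\rho(Y_0)$.

For (i), choose independent points $v_1,\dots,v_{2g}$ of $E(\Qtr)$. The point $v=(v_i)$
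generates $E^{2g}$. Let $Y_0=\Q v$, and let $X_0$ consist of the points $\psi v$, for $\psi$
an antisymmetric rational matrix. Then $\dim X_0=g(2g-1)$, and
$[\psi v,v]=\sum\psi_{il}[v_l,v_i]=0$.

For (ii), we use the Koszul complex. Let $V\subset E(\Qtr)_\Q$ have a basis
$v_1,\dots,v_{2j}$, with dual basis $(v_i^*)$. Put $U=\bigwedge^jV$ and
$2g=\dim U=\binom{2j}{j}$. Dual bases of $U$ and $U^*$ identify $V\otimes U$ and
$V\otimes U^*$ with subspaces of $E^{2g}(\Qtr)_\Q$. Let $X_0$ and $Y_0$ be the images of
the injective maps
\begin{align*}
 \textstyle\bigwedge^{j+1}V&\to V\otimes U,&
 \xi&\mapsto\textstyle\sum_iv_i\otimes(v_i^*\mathbin{\lrcorner}\xi),\\
 \textstyle\bigwedge^{j-1}V^*&\to V\otimes U^*,&
 \omega&\mapsto\textstyle\sum_lv_l\otimes(v_l^*\wedge\omega).
\end{align*}
The pairing of the images of $\xi$ and $\omega$ is
$\sum_{i,l}\langle v_i^*\wedge v_l^*\wedge\omega,\xi\rangle\,[v_i,v_l]$, which vanishes by
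symmetry.

The subvariety attached to $X_0$ by Lemma~\ref{lemm:HN} is defined over $\Qtr$. It
corresponds to the largest subspace $U'\neq0$ of $U$ which maximizes
$\dim(X_0\cap(V\otimes U'))/\dim U'$. Since $X_0$ is stable under $\mathrm{GL}(V)$, so is
$U'$. As $U$ is irreducible, $U'=U$. Thus $X_0$ is balanced, and the same argument
applies to $Y_0$. We conclude that $\mu(X_0)=\mu(Y_0)=j/(j+1)$ and that
\[
 \dim X_0=\Bigl(\frac j{j+1}\Bigr)^2\frac{2g}{\mu(Y_0)} .
\]
It remains to let $j$ tend to infinity.
\end{proof}

\begin{rema}
In example (i), the Ribet points correspond to the skew-hermitian matrices in
$M_g(\Q(\sqrt{-1}))$, which form a space of dimension $g^2$. For $g\geq2$, they do not
exhaust $Z$, although $R=0$.
\end{rema}

\section{Description up to finite rank \emph{vs.} exact description}

Theorem~\ref{theo:main} leaves the space $Z/R$, of finite dimension, undetermined.
We show here that the period conjecture determines it.

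Fix an embedding $\Qb\subset\C$, and let $\mathbf M=[\Z\to G]$ be a $1$-motive over $\Qb$.
Let $H$ be its rational Betti realization, $H_{\mathrm{dR}}$ its de Rham realization, and
$\varpi\colon H\otimes\C\to H_{\mathrm{dR}}\otimes\C$ the comparison isomorphism
\cite[\S10.1]{De}. Let $\mathrm{MT}\subset\mathrm{GL}(H)$ be its Mumford--Tate group.
Grothendieck's period conjecture for $\mathbf M$ implies the following statement, which
we take as a hypothesis.

\medskip
\noindent(P) \emph{A polynomial with coefficients in $\Qb$ on
$\Hom(H\otimes\Qb,H_{\mathrm{dR}})$ which vanishes at $\varpi$ also vanishes at
$\varpi\circ\gamma$, for every $\gamma\in\mathrm{MT}(\C)$.}
\medskip

We also need the structure of $\mathfrak g=\Lie\mathrm{MT}$, with its weight filtration
(\cite[Proposition~1]{An}, \cite{B98}, \cite{Be}). Suppose that $G$ is the extension
of $B$ by $\gm$ with parameter $\eta$, and that the image of $1\in\Z$ lies above $\xi\in B$.
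Let $C\subset B\times B^\vee$ be generated by $(\xi,\eta)$. Then
$\operatorname{Gr}^W_{-1}\mathfrak g=H_1(C,\Q)$. The bracket, with values in
$W_{-2}\mathfrak g\subset\Q(1)$, is up to sign the first Chern class of $\cP|_C$. In
particular, if $W_{-2}\mathfrak g=0$, then $(\xi,\eta)$ is a Ribet pair.

\begin{theo}\label{theo:cond}
Assume \textup{(P)} for all $1$-motives $[\Z\to G]$ over $\Qb$ of toric rank one. Let $G$
be an extension of $A$ by $\gm^t$ over $\Qb$, with parameters $y_1,\dots,y_t$. A point
$x\in A(\Qb)$ lifts to a point of relative height zero if and only if $(x_c,(y_i)_c)$
is a Ribet pair for every $i$ and every complex conjugation $c$.
\end{theo}
\begin{proof}
The condition is sufficient by Proposition~\ref{prop:suff}, without using (P).

Conversely, suppose that $x$ lifts. Fix $i$ and $c$, and an embedding which induces
$c$. Put $B=A_c$, $n=\dim B$, $\xi=x_c$ and $\eta=(y_i)_c$. Then $[\xi,\eta]=0$
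by~\eqref{eq:double}. If $\eta$ is torsion, there is nothing to prove. Replacing
$(\xi,\eta)$ by a multiple, we may assume that $\xi\in B(\R)^0$ and $\eta\in2B^\vee(k_c)$. Let
$G_\eta$ be the extension with parameter $\eta$. By Lemma~\ref{lemm:lift}, the point
$\tilde\xi$ is algebraic, so it defines a $1$-motive $[\Z\to G_\eta]$ over $\Qb$.

The lattice of its Betti realization is the group of pairs
$(m,u)\in\Z\times\Lie G_\eta(\C)$ with $\exp u=m\tilde\xi$. The projection $(m,u)\mapsto u$ is
the composite of $\varpi$ and of a map $\ell\colon H_{\mathrm{dR}}\to\Lie G_\eta$ defined over
$\Qb$. Write $\Lie G_\eta(\C)=V\times\C$, as in Section~\ref{sec:real}. Let $z\in V_\R$ lift
$\xi$, and let $\lambda_1,\dots,\lambda_n$ be a basis of $\Lambda_\R$. Then $H$ contains
\[
 u_0=(1,(z,0)),\qquad u_j=(0,(\lambda_j,0))\quad(1\leq j\leq n),\qquad
 u_\infty=(0,(0,2\pi\sqrt{-1})).
\]
Taking determinants in a $\Qb$-basis of $\Lie G_\eta$, we define a polynomial with
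algebraic coefficients by
\[
 \Phi(\omega)=\det\bigl(\ell\omega(u_0),\ell\omega(u_1),\dots,\ell\omega(u_n)\bigr).
\]
It vanishes at $\varpi$, because the $n+1$ vectors then lie in $V\times\{0\}$.

Suppose that $W_{-2}\mathfrak g\neq0$. Then $\mathrm{MT}$ contains an element $\gamma$ which
fixes $W_{-1}H$ and sends $u_0$ to $u_0+u_\infty$. Now $\Phi(\varpi\circ\gamma)$ is the
determinant of $(z,2\pi\sqrt{-1})$ and of the $(\lambda_j,0)$. These vectors form a basis
of $V\times\C$, which contradicts (P). Hence $W_{-2}\mathfrak g=0$, and $(\xi,\eta)$ is a
Ribet pair.
\end{proof}

\begin{rema}
The simplest case which our unconditional results do not decide is that of two
points $x,y$ of infinite order in $E(\Q)$, for an elliptic curve $E$ over $\Q$. Under
(P), they are never orthogonal for the N\'eron--Tate pairing. Remark~\ref{rema:Q}
shows only that the orthogonal of $y$ has rank at most one. An orthogonal pair would
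give equality in Theorem~\ref{theo:ineq}. This case is thus to
Theorem~\ref{theo:ineq} what the four exponentials statement is to the six
exponentials theorem.
\end{rema}

\end{document}
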